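\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Hydrodynamic limit and energy balance for self-interacting Dirac fermions in curved space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Madelung representation of a self-interacting Dirac field leads to the relativistic Euler equations with pressure. The space-time is any globally hyperbolic one, with an arbitrary external electromagnetic field, and the interaction is an arbitrary parity-even function of the scalar and pseudoscalar densities. Every smooth potential flow that satisfies two explicit conditions is the limit as $\hbar\to0$ of exact solutions, for as long as the flow remains smooth. The first condition is that the sound speed lie strictly between zero and the speed of light. The second controls the chiral angle. Both are sharp: beyond either threshold a fluid at rest is nonlinearly unstable. The proof rests on a positive energy for the perturbations, which replaces the indefinite Dirac energy. We also give a real energy balance and determine the size of each of its terms.
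\end{abstract}

\section{Introduction}

Fermionic matter in a neutron star or in the early Universe is usually treated as a perfect fluid, although the underlying field obeys the Dirac equation. To connect the two descriptions, Matos, Gallegos and Chavanis \cite{MGC} applied a Madelung transformation \cite{Mad} to the Dirac equation on a curved background with an electromagnetic field. They obtained Dirac--Euler equations and an energy balance, which they read as the first law of thermodynamics. These equations are a rewriting of the field equation. Their real and imaginary parts remain coupled, they contain no equation of state, and they do not show that a Dirac field moves as a fluid.

In this work we prove that it does. We allow a general self-interaction, which supplies the pressure. We show that the current and the energy-momentum tensor of exact solutions converge, with all derivatives, to those of a solution of the relativistic Euler equations (Theorem \ref{main}). Neither the interaction nor the flow needs to be small, and every barotropic equation of state with $0<c_s^2<1$ occurs. We also find the exact range of interactions for which this holds, up to its boundary (Theorem \ref{sharp}). One of the two conditions is invisible in the equation of state.

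Exact fluid formulations of the Dirac equation have a long history. In \cite{Tak} Takabayasi wrote it in real tensor variables. In \cite{Fab,FVDC} this polar form is developed covariantly and its energy-momentum tensor is decomposed into thermodynamic quantities. Paper \cite{MW} gives a chiral formulation for a particular nonlinear equation. None of these works takes a fluid limit. In homogeneous cosmologies a nonlinear spinor is known to act as a perfect fluid \cite{AG}. The semiclassical limit of the linear Dirac equation gives pressureless motion with spin precession \cite{RK,OK}, or the Vlasov equation \cite{GLMMS}, and \cite{SM} treats the Maxwell--Dirac system at weak coupling. Limits with pressure are known for bosons. For the nonlinear Schr\"odinger equation see \cite{Gre,CR}. The closest relativistic result is that of Salvi \cite{Sal}, who derives the Euler equations from the Klein--Gordon equation with a power nonlinearity in flat space-time, in Lebesgue norms and for less prepared data than ours. Those proofs use the positivity of the bosonic energy, whereas the Dirac energy is unbounded in both directions. To our knowledge, no fluid limit with pressure has been proved for a Dirac field, even in flat space-time. We follow \cite{CR} in combining a high-order expansion with a linearized energy estimate. The main new ingredient is the energy of Section \ref{pert}.

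The paper proceeds as follows. Section \ref{field} fixes the field and fluid equations. In Section \ref{hydro} we state the results and construct the hydrodynamic representation to all orders in $\hbar$. In Section \ref{comov} we write the perturbations as two-spinors moving with the fluid, and in Section \ref{pert} we obtain their energy balance. Section \ref{limit} completes the proof of the limit, Section \ref{balance} treats the energy balance of the field itself, and Section \ref{concl} contains the conclusions. Appendix \ref{app} constructs the unstable solutions in flat space-time.

\section{Field Equations}\label{field}

Let $(M,g)$ be a four-dimensional globally hyperbolic spin manifold of signature $(+,-,-,-)$. We write $M=\mathbb R\times\Sigma$, with a smooth time $\tau$ whose level sets are spacelike Cauchy surfaces \cite{BS}, and identify $\Sigma$ with $\{\tau=0\}$. Causal futures and pasts are denoted by $\mathcal J^\pm$. The potential $A$ is a smooth one-form and $F=dA$. We set $c=1$ and write $\e$ for the rescaled Planck constant. The symbol $O(\e^j)$ refers to every $C^k$ norm on every compact set, and $O(\e^\infty)$ means $O(\e^j)$ for all $j$.

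Put $(\phi,\chi)=\mathrm{Re}\,\bar\phi\chi$, $\Gamma=i\gamma^5$ and $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. For the Dirac product $\bar\phi\chi$, the matrices $\gamma^\mu$ and $\Gamma$ are Hermitian and $\gamma^{\mu\nu}$ is anti-Hermitian. Also $\Gamma^2=-1$ and $\Gamma\gamma^\mu=-\gamma^\mu\Gamma$. We use the bilinears
\[
\sigma=(\psi,\psi),\quad \omega=(\psi,\Gamma\psi),\quad J^\mu=(\psi,\gamma^\mu\psi),\quad J_5^\mu=(\psi,\gamma^\mu\gamma^5\psi).
\]
Let $W(\sigma,\omega)$ be smooth for $\sigma>0$ and even in $\omega$. Its partial derivatives are written as subscripts. The Dirac equation is
\begin{equation}\label{dirac}
\gamma^\mu\pi_\mu\psi=(W_\sigma+W_\omega\Gamma)\psi,\qquad \pi_\mu=i\e\nabla_\mu-qA_\mu .
\end{equation}
The equation of \cite{MGC} is the case $W=m\sigma$. The energy-momentum tensor is
\[
T_{\mu\nu}=(\psi,\gamma_{(\mu}\pi_{\nu)}\psi)-(\sigma W_\sigma+\omega W_\omega-W)g_{\mu\nu}.
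\]

With $W$ we associate a fluid of number density $n$. Its energy density, enthalpy, pressure and sound speed are
\begin{equation}\label{eos}
\rho(n)=W(n,0),\qquad h=\rho'(n),\qquad p=nh-\rho,\qquad c_s^2=nh'/h .
\end{equation}
A \emph{potential flow} consists of a density $n>0$ with $h>0$, a future unit timelike field $u$ and a real function $S$ such that
\begin{equation}\label{euler}
\nabla_\mu(nu^\mu)=0,\qquad hu_\mu=\partial_\mu S-qA_\mu .
\end{equation}
These are the continuity equation and the Bernoulli first integral. Contracting $d(hu)=-qF$ with $u$ gives the Euler equations
\[
\nabla^\mu T^E_{\mu\nu}=qnF_{\nu\mu}u^\mu,\qquad T^E_{\mu\nu}=(\rho+p)u_\mu u_\nu-pg_{\mu\nu}.
\]
Finally, set $\kappa=2nW_{\sigma\sigma}(n,0)=2hc_s^2$ and $\lambda=2nW_{\omega\omega}(n,0)$. Our two conditions are
\begin{equation}\label{cond}
0<\kappa<2h,\qquad \lambda<2h .
\end{equation}
The first is $0<c_s^2<1$. The second says that $W(n\cos\beta,n\sin\beta)$, as a function of the chiral angle $\beta$, has a nondegenerate maximum at $\beta=0$.

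We use two standard facts. Linear wave equations and linear symmetric hyperbolic systems on a globally hyperbolic manifold have unique global solutions, which propagate within the light cones \cite{BGP,Bar}. For a semilinear symmetric hyperbolic system, a $C^1$ solution is determined by its data in their domain of dependence, and it is smooth there if the data are smooth \cite{Rau}.

\section{Dirac Hydrodynamic Representation}\label{hydro}

\begin{theorem}\label{main}
Let $(n,u,S)$ be a smooth potential flow on $M$ satisfying \eqref{cond} at every point. Let $a_0$ be a smooth spinor field along $\Sigma$ with $\slashed u a_0=a_0$ and $(a_0,a_0)=n$. There is a family
\begin{equation}\label{madelung}
\psi^\e_{\rm app}=e^{-iS^\e/\e}a^\e,\qquad S^\e\sim S+\sum_{j\ge1}\e^jS_j,\qquad a^\e\sim\sum_{j\ge0}\e^ja_j,
\end{equation}
with the following property. Take any smooth initial data equal to $\psi^\e_{\rm app}+O(\e^\infty)$ on $\Sigma$, and let $K=\mathcal J^-(K_0)\cap\mathcal J^+(\Sigma)$ with $K_0$ compact. For all small $\e$, the solution $\psi^\e$ of \eqref{dirac} with these data exists on $K$, and $\psi^\e=\psi^\e_{\rm app}+O(\e^\infty)$ there. Moreover,
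\begin{equation}\label{conv}
\begin{gathered}
\sigma=n+O(\e),\qquad \omega=O(\e),\qquad J^\mu=nu^\mu+O(\e),\\
T_{\mu\nu}=T^E_{\mu\nu}+O(\e),\qquad J_5^\mu=ns^\mu+O(\e).
\end{gathered}
\end{equation}
The spin $s$ is a unit vector orthogonal to $u$, and it satisfies
\begin{equation}\label{bmt}
(\delta^\alpha_\mu-u^\alpha u_\mu)\Big(\nabla_us^\mu-\frac qh F^\mu{}_\nu s^\nu\Big)=0 .
\end{equation}
\end{theorem}

Here $M$ may be any globally hyperbolic region in which the flow is smooth and satisfies \eqref{cond}. Equation \eqref{bmt} is the Bargmann--Michel--Telegdi law \cite{BMT} with gyromagnetic ratio two and with the enthalpy in place of the mass.

\begin{theorem}\label{sharp}
Let $n>0$ be a constant with $h>0$, and suppose that $\kappa<0$, or $\kappa>2h$, or $\lambda>2h$. In flat space-time with $A=0$, consider the exact solution $e^{-iht/\e}a_0$, where $a_0$ is constant, $\gamma^0a_0=a_0$ and $(a_0,a_0)=n$. There is $c>0$ such that, for every $t_0>0$, equation \eqref{dirac} has smooth solutions on $[0,t_0]\times\mathbb R^3$ with
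\[
\psi^\e|_{t=0}=a_0+O(\e^\infty),\qquad \sup_{|x|\le1}\big(|\sigma-n|+|\omega|\big)(t_0,x)\ge c
\]
for all small $\e$.
\end{theorem}

Some examples show the range of \eqref{cond}. Take $W=m\sigma+\frac12(c_1\sigma^2+c_2\omega^2)$ with $m,c_1>0$.
\begin{itemize}
\item The Soler model \cite{Sol} has $c_2=0$ and satisfies \eqref{cond} at all densities.
\item The same holds for $c_2=c_1$. By the Fierz identity $J\cdot J=-J_5\cdot J_5=\sigma^2+\omega^2$, this covers the repulsive vector and axial current interactions, the latter being of the type induced by torsion \cite{HD}.
\item For $c_2>c_1$ the equation of state is unchanged. Nevertheless the limit holds for $n<m/(c_2-c_1)$ and fails above this density.
\end{itemize}
Any equation of state with $0<c_s^2<1$ is obtained from $W=\rho(\sigma)$. In particular, two massless Weyl fields coupled by G\"ursey's interaction $W=c_1\sigma^{4/3}$ \cite{Gur} give a radiation fluid, $p=\rho/3$.

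We now construct \eqref{madelung}. Put $\xi^\e=dS^\e-qA\sim hu+\sum_{j\ge1}\e^j\xi_j$, where $\xi_j=dS_j$. For $\psi=e^{-iS^\e/\e}a$, equation \eqref{dirac} becomes $\mathcal P(a)=0$, with
\[
\mathcal P(a)=i\e\slashed\nabla a+\slashed\xi^\e a-(W_\sigma+W_\omega\Gamma)a .
\]
Since $(ia,Xa)=0$ for Hermitian $X$, every spinor field satisfies
\begin{equation}\label{cont}
(ia,\mathcal P(a))=\tfrac\e2\nabla_\mu(a,\gamma^\mu a).
\end{equation}

Let $\Pi_\pm=\frac12(1\pm\slashed u)$, with ranges $\mathcal S_\pm$. These two bundles are orthogonal and are exchanged by $\Gamma$, and the Dirac product is positive on $\mathcal S_+$. For a section $b$ of $\mathcal S_+$ define $\mathcal Tb=\Pi_+\slashed\nabla b$. We have $\Pi_+\gamma^\mu\Pi_+=u^\mu\Pi_+$ and $\Pi_-\nabla_\mu b=\frac12\gamma^\nu(\nabla_\mu u_\nu)b$. Therefore
\begin{equation}\label{transport}
\begin{gathered}
\mathcal Tb=\Pi_+\big(\nabla_u+\tfrac12\nabla_\mu u^\mu+\tfrac12\gamma^{\mu\nu}\nabla_\mu u_\nu\big)b,\\
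\nabla_\mu(\bar b\,b'u^\mu)=\overline{\mathcal Tb}\,b'+\bar b\,\mathcal Tb' .
\end{gathered}
\end{equation}
Thus $\mathcal T$ is an ordinary differential operator along the flow lines, each of which crosses $\Sigma$ once. We extend $a_0$ to $M$ by $\mathcal Ta_0=0$. By \eqref{euler} and \eqref{transport}, $(a_0,a_0)=n$ everywhere, and $\mathcal T$ preserves the orthogonal complement of $a_0$ in $\mathcal S_+$.

\begin{lemma}\label{wkb}
There are smooth $S^\e,a^\e$ as in \eqref{madelung} with $\mathcal P(a^\e)=O(\e^\infty)$. They satisfy
\begin{equation}\label{first}
\omega(a^\e)=O(\e),\qquad W_\sigma\big(\sigma(a^\e),\omega(a^\e)\big)=u\cdot\xi^\e+O(\e^2).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$ we seek $a_j=\alpha_ja_0+\beta_j+a_j^-$. Here $\alpha_j$ is real, $\beta_j\in\mathcal S_+$ has $\bar a_0\beta_j=0$, and $a_j^-\in\mathcal S_-$. Let $\mathcal P_j$ be the coefficient of $\e^j$ in $\mathcal P(a^\e)$. Since $\omega(a_0)=0$ and $W$ is even in $\omega$, we have $\mathcal P_0=0$ and
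\[
\mathcal P_j=\slashed\xi_ja_0-2ha_j^--\kappa\alpha_ja_0-\frac\lambda n(\Gamma a_0,a_j^-)\Gamma a_0+\cdots .
\]
The dots denote terms that depend only on unknowns of index less than $j$.

Assume that $\mathcal P_0=\dots=\mathcal P_{j-1}=0$, and that $\Pi_+\mathcal P_j$ is a real multiple of $a_0$ for every choice of the unknowns of index $j$. This holds for $j=1$ because $\mathcal Ta_0=0$. Let $\xi_j^\perp$ be the part of $\xi_j$ orthogonal to $u$. The matrix $\Gamma\slashed\xi_j^\perp$ is anti-Hermitian, so $(\Gamma a_0,\slashed\xi_j^\perp a_0)=0$. As $\kappa\ne0$ and $\lambda\neq2h$, the equation $\mathcal P_j=0$ is solved by
\begin{equation}\label{alg}
\alpha_j=\frac{u\cdot\xi_j}{\kappa}+\cdots,\qquad a_j^-=\frac{\slashed\xi_j^\perp a_0}{2h}+\cdots .
\end{equation}
For $j=1$ the first relation is exactly $\kappa\alpha_1=u\cdot\xi_1$, which gives \eqref{first}.

The coefficient of $\e^j$ in the current is now
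\[
2(a_0,\gamma^\mu a_j)+\cdots=2n\alpha_ju^\mu+\frac nh\xi_j^{\perp\mu}+\cdots .
\]
By \eqref{cont}, the condition $(ia_0,\mathcal P_{j+1})=0$ says that this vector has zero divergence. This is the acoustic wave equation
\[
\nabla_\mu\Big[\frac nh\big(g^{\mu\nu}+(c_s^{-2}-1)u^\mu u^\nu\big)\partial_\nu S_j\Big]=\cdots .
\]
Its metric is Lorentzian, with cones inside the light cones, because $0<c_s^2<1$. Hence $\Sigma$ is a spacelike Cauchy surface for it, and we can solve for $S_j$ on $M$ with any Cauchy data. Then \eqref{alg} determines $\alpha_j$ and $a_j^-$.

It remains to cancel the part of $\Pi_+\mathcal P_{j+1}$ orthogonal to $a_0$. The unknowns of index $j+1$ do not enter it. The terms containing $\beta_j$ are $i\mathcal T\beta_j+(u\cdot\xi_1-\kappa\alpha_1)\beta_j=i\mathcal T\beta_j$, and all other terms are already known. We solve this transport equation with any initial value of $\beta_j$. This completes the induction, and Borel's lemma sums the two series.
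\end{proof}

The corrections to the initial phase, density and spin are thus free at every order. Only the component in $\mathcal S_-$ is dictated by the others.

\section{Comoving Representation}\label{comov}

Write $a=a^\e$, and let $L$ be the linearization of $\mathcal P$ at $a$. It is the real-linear symmetric hyperbolic operator
\begin{align*}
L\phi={}&i\e\slashed\nabla\phi+(\slashed\xi^\e-W_\sigma-W_\omega\Gamma)\phi
-2\big[W_{\sigma\sigma}(a,\phi)+W_{\sigma\omega}(\Gamma a,\phi)\big]a\\
&-2\big[W_{\sigma\omega}(a,\phi)+W_{\omega\omega}(\Gamma a,\phi)\big]\Gamma a .
\end{align*}
The usual estimate, based on the Dirac current, allows solutions of $L\phi=0$ to grow like $e^{C\tau/\e}$. We must exclude this growth.

We work near one point of $M$. Take a local section $b_0$ of $\mathcal S_+$ with $\mathcal Tb_0=0$, $\bar a_0b_0=0$ and $(b_0,b_0)=n$. Put $b_1=\Pi_+a$. Gram--Schmidt gives a section $b_2=b_0+O(\e)$ orthogonal to $b_1$ and of the same norm. Then $\mathcal Tb_A=O(\e)$ for $A=1,2$.

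For $X\perp u$, the matrix $-\gamma^5\slashed X$ preserves $\mathcal S_+$, is Hermitian, and has square $-X\cdot X$. Hence there is an orthonormal frame $e_1,e_2,e_3$ of $u^\perp$ for which $-\gamma^5\slashed e_j$ is the Pauli matrix $\tilde\sigma^j$ in the basis $(b_1,b_2)$. This frame differs by $O(\e)$ from a fixed smooth one. We define
\[
D_0=\e u^\mu\partial_\mu,\qquad D_j=\e e_j^\mu\partial_\mu,\qquad \D=\tilde\sigma^jD_j ,
\]
and decompose
\[
\phi=z^Ab_A+\Gamma y^Ab_A,\qquad L\phi=f_+^Ab_A-\Gamma f_-^Ab_A .
\]
On $\mathbb C^2$ we use the real product $\la z,z'\ra=\mathrm{Re}\,z^\dagger z'$, the orthogonal projection $Pz=(\mathrm{Re}\,z^1,0)^T$, and the positive operator $G=2h-\lambda P$.

\begin{lemma}\label{system}
The components satisfy
\begin{equation}\label{sys}
\begin{aligned}
iD_0z+\D y-\kappa Pz&=R_+:=f_++O(\e)y+O(\e)Pz+O(\e^2)z,\\
iD_0y-\D z+Gy&=R_-:=f_-+O(\e)y+O(\e)z ,
\end{aligned}
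\end{equation}
where each $O(\e^j)$ is a real-linear map that involves no derivatives.
\end{lemma}

\begin{proof}
We have $\gamma^\mu\partial_\mu=\slashed u\,u^\mu\partial_\mu-\slashed e_je_j^\mu\partial_\mu$ and $i=\Gamma\gamma^5$. So the terms of $i\e\slashed\nabla\phi$ that differentiate $z$ and $y$ are
\[
(iD_0z+\D y)^Ab_A-\Gamma(iD_0y-\D z)^Ab_A .
\]
Up to $O(\e)\phi$, the terms without derivatives are
\[
-2h\Gamma y^Ab_A-\kappa(\mathrm{Re}\,z^1)b_1+\lambda(\mathrm{Re}\,y^1)\Gamma b_1 .
\]

It remains to examine how $z$ enters the error in $\Pi_+L\phi$, so let $y=0$. Derivatives of the frame give $i\e z^A\mathcal Tb_A=O(\e^2)z$. The term $\Pi_+(\slashed\xi^\e-W_\sigma-W_\omega\Gamma)\phi$ equals $(u\cdot\xi^\e-W_\sigma)\phi$, which is $O(\e^2)z$ by \eqref{first}. By the choice of $b_1$, the term $2W_{\sigma\sigma}(a,\phi)\Pi_+a$ is exactly $2W_{\sigma\sigma}(b_1,b_1)(\mathrm{Re}\,z^1)b_1$, and its coefficient is $\kappa+O(\e)$. Each of the three remaining terms contains two factors among $W_{\sigma\omega}$, $(\Gamma a,\phi)$ and $\Pi_+\Gamma a$, and each such factor is $O(\e)$.
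\end{proof}

The component $Pz$ is the perturbation of $\sigma$, and $Py$ is that of $\omega$, up to constant factors and terms of order $\e$. The rest of $z$ perturbs the phase and the spin. It has no restoring force, which is why its coefficient in $R_+$ has to be $O(\e^2)$.

\section{Energy Balance for the Perturbations}\label{pert}

Put $\Phi=(z,y)$ and $f=(f_+,f_-)$, and define
\[
\alpha^j\Phi=(\tilde\sigma^jy,-\tilde\sigma^jz),\qquad \dd=\alpha^jD_j,\qquad V\Phi=(\kappa Pz,-Gy),\qquad \Psi=V\Phi .
\]
The constant matrices $\alpha^j$ are skew and commute with $i$, and $V$ is symmetric. System \eqref{sys} reads $(iD_0+\dd)\Phi-\Psi=R$. We measure $\Phi$ and $f$ by
\[
N_0^2=|Pz|^2+|y|^2+|\e\partial\Phi|^2,\qquad N^2=N_0^2+\e^2|z|^2,\qquad |f|_1=|f|+|\e\partial f| ,
\]
where $\partial$ denotes all four coordinate derivatives. By \eqref{sys},
\begin{equation}\label{R}
\begin{gathered}
|R_+|+|\e\partial R_+|+|\e\partial R_-|\le C(\e N+|f|_1),\\
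|R_+|+|R_-|\le C(\e N+\e|z|+|f|).
\end{gathered}
\end{equation}
Every commutator $[D_a,D_b]$, $0\le a,b\le3$, is $\e$ times a bounded combination of the $D_a$. We write $X\simeq Y$ when $|X-Y|\le C(\e N^2+N|f|_1)$.

\begin{lemma}\label{laws}
Define
\begin{align*}
Q&=-\sum_{a=0}^3\la D_a\Phi,VD_a\Phi\ra+\la\Psi,\dd\Psi\ra, & Q^j&=2\la VD_0\Phi,D_j\Phi\ra-\la\Psi,\alpha^jD_0\Psi\ra,\\
H&=\kappa|Pz|^2+\la y,Gy\ra+2\la y,iD_0y\ra, & H^j&=-2\la D_0z,\tilde\sigma^jy\ra .
\end{align*}
These quantities are bounded by $CN_0^2$, and
\[
D_0Q+D_jQ^j\simeq0,\qquad D_0H+D_jH^j\simeq0,\qquad D_0(\e^2|z|^2)\simeq0 .
\]
\end{lemma}

\begin{proof}
The bounds and the third relation are immediate. For the first relation, apply $-iD_0+\dd$ to the system. By \eqref{R} and the commutator bound,
\[
\Big|D_0^2\Phi-\sum_jD_j^2\Phi+iD_0\Psi-\dd\Psi\Big|\le C(\e N+|f|_1).
\]
We pair this expression with $-2VD_0\Phi$. The second-order terms give, in the sense of $\simeq$,
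\[
-D_0\sum_{a=0}^3\la D_a\Phi,VD_a\Phi\ra+2D_j\la VD_0\Phi,D_j\Phi\ra .
\]
In the other two terms we may replace $VD_0\Phi$ by $D_0\Psi$, since the difference $(D_0V)\Phi$ is bounded by $C\e(|Pz|+|y|)$. Then $\la D_0\Psi,iD_0\Psi\ra=0$. As $\alpha^j$ is skew,
\[
2\la D_0\Psi,\dd\Psi\ra\simeq D_0\la\Psi,\dd\Psi\ra-D_j\la\Psi,\alpha^jD_0\Psi\ra .
\]
This proves the first relation.

For the second, pair the first equation of \eqref{sys} with $2D_0z$. Using \eqref{R},
\[
D_0(\kappa|Pz|^2)\simeq2\la D_0z,\D y\ra\simeq2D_j\la D_0z,\tilde\sigma^jy\ra-2\la D_0\D z,y\ra .
\]
Now substitute $\D z=iD_0y+Gy-R_-$. Since $\la D_0R_-,y\ra\simeq0$, we get
\[
2\la D_0\D z,y\ra\simeq D_0\big(2\la iD_0y,y\ra+\la y,Gy\ra\big),
\]
which gives the second relation.
\end{proof}

The density $H$ is the linearized Dirac energy, and $Q$ is a second conserved density of higher order. Neither has a sign pointwise. The next lemma shows that a combination of them becomes positive after integration.

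\begin{lemma}\label{coer}
Let $h,\kappa,\lambda$ be constants satisfying \eqref{cond} with $h>0$, and let $D_0=\e\partial_t$ and $D_j=\e\partial_j$. Let $\Phi$ have compact support in $x\in\mathbb R^3$, and denote the left sides of \eqref{sys} by $r=(r_+,r_-)$. There are $\eta,c,C>0$, independent of $\e$, such that at each time
\[
\int(Q+\eta H)\,dx\ge c\int N_0^2\,dx-C\int|r|^2dx .
\]
\end{lemma}

\begin{proof}
Put $\zeta=Pz$ and $v=(1-P)y$. Norms are in $L^2(\mathbb R^3)$, and $\|Dw\|^2=\sum_{j=1}^3\|D_jw\|^2$. The operator $\D$ is skew and $\D^2=\sum_jD_j^2$. Hence $\|\D w\|=\|Dw\|$ and $\int\la\D z,\D\zeta\ra=\|D\zeta\|^2$. Since $\tilde\sigma^j$ is Hermitian, we also have
\begin{equation}\label{null}
P\,i\tilde\sigma^jP=0 .
\end{equation}

Integration by parts gives $\int\la\Psi,\dd\Psi\ra=2\kappa\int\la Gy,\D\zeta\ra$. We insert $Gy=\D z-iD_0y+r_-$. By \eqref{null}, the part $Py$ drops out of $\la iD_0y,\D\zeta\ra$, so
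\[
\int\la\Psi,\dd\Psi\ra\ge2\kappa\|D\zeta\|^2-2\kappa\big(\|D_0v\|+\|r\|\big)\|D\zeta\| .
\]
Next, the first equation and \eqref{null} give $D_0\zeta=Pi\D v-Pir_+$. Hence $\|D_0\zeta\|\le\|Dv\|+\|r\|$. We put both bounds into
\[
Q=\sum_{a=0}^3\Big[(2h-\lambda)|D_aPy|^2+2h|D_av|^2-\kappa|D_a\zeta|^2\Big]+\la\Psi,\dd\Psi\ra
\]
and obtain
\begin{align*}
\int Q\ge{}&(2h-\lambda)\big(\|D_0Py\|^2+\|DPy\|^2\big)+(2h-\kappa)\|Dv\|^2\\
&+\Big[2h\|D_0v\|^2-2\kappa\|D_0v\|\,\|D\zeta\|+\kappa\|D\zeta\|^2\Big]\\
&-2\kappa\|r\|\big(\|D\zeta\|+\|Dv\|\big)-\kappa\|r\|^2 .
\end{align*}
The bracket is positive definite exactly when $0<\kappa<2h$. Thus \eqref{cond} yields
\[
\int Q\ge c\big(\|D_0y\|^2+\|Dy\|^2+\|D\zeta\|^2\big)-C\|r\|^2 .
\]
Also $H\ge c(|\zeta|^2+|y|^2)-C|D_0y|^2$. For small $\eta$, the integral of $Q+\eta H$ therefore controls $\zeta$, $y$, $D_0y$ and $Dy$, up to $C\|r\|^2$. The two equations then control $\|D_0z\|$ and $\|Dz\|=\|\D z\|$.
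\end{proof}

We return to the curved background. Around the chosen point take coordinates $(t,x)$ with $u=\partial_t$ and with $e_j=\partial_j+O(\e)$ at the origin. Let
\[
U=(-\delta,\delta)\times(-3\delta,3\delta)^3,\qquad U'=(-\delta/2,\delta/2)^4 .
\]
For small $\delta$, the slices of constant $t$ are spacelike and the coordinate speed of light is below $3/2$. So if $f$ is supported in $U'$, the retarded solution of \eqref{sys} in $U$ vanishes near the bottom and near the lateral faces.

\begin{lemma}\label{local}
There is $\delta>0$ such that, for every $k\ge1$, all $\e\le\delta$ sufficiently small, and all smooth $f$ supported in $U'$, this solution satisfies
\[
\|\Phi\|_{H^k(U)}\le C_k\e^{-2k}\|f\|_{H^k(U)} .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the constant of Lemma \ref{coer} for the coefficients at the origin, and set
\[
\mathcal E(t)=\int\Big[Q+\eta H+e_j^t\,(Q^j+\eta H^j)+\Lambda\e^2|z|^2\Big]dx ,
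\]
where $e_j^t$ is the time component of $e_j$. On $U$ we have $|e_j^t|\le C\delta$. Freezing the coefficients at the origin changes $Q$ and $H$ by at most $C\delta N_0^2$. By \eqref{R}, the residual of the frozen system obeys $|r|\le C(\delta N+\e|z|+|f|)$. We apply Lemma \ref{coer}, choose $\Lambda$ large, and then choose $\delta$ small. This gives
\begin{equation}\label{lower}
\mathcal E\ge c\int N^2dx-C\int|f|^2dx .
\end{equation}
Integrating the relations of Lemma \ref{laws} over a slice and dividing by $\e$ gives
\begin{equation}\label{upper}
\mathcal E'\le C\int N^2dx+C\e^{-2}\int|f|_1^2dx .
\end{equation}
Gronwall's inequality yields $\|N\|_{L^2(U)}\le C\e^{-1}\|f\|_{H^1}$. Since $\e(|\Phi|+|\partial\Phi|)\le CN$, the case $k=1$ follows.

For $k>1$ and $|\beta|\le k-1$, the derivative $\partial^\beta\Phi$ solves the same system with a source $f_\beta$ that includes the commutators. The principal part carries a factor $\e$, so
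\[
|f_\beta|\le CB,\qquad |f_\beta|_1\le C\big(B+\e^2|\partial^k\Phi|\big),\qquad B=\sum_{l\le k}|\partial^lf|+\sum_{l<k}|\partial^l\Phi| .
\]
We sum \eqref{lower} and \eqref{upper} over $\beta$. The top-order term contributes $\e^2|\partial^k\Phi|^2$ to \eqref{upper}. This is bounded by the sum of the densities $N^2$ of the $\partial^\beta\Phi$, so Gronwall's inequality absorbs it. We obtain
\[
\|\Phi\|_{H^k}\le C\e^{-2}\big(\|f\|_{H^k}+\|\Phi\|_{H^{k-1}}\big),
\]
and induction on $k$ finishes the proof.
\end{proof}

\section{Hydrodynamic Limit}\label{limit}

When $qF\neq0$ the flow need not be orthogonal to any foliation, so the slices used above exist only locally. A space-time estimate with polynomial loss can nevertheless be patched. Let $\mathcal G$ be the retarded inverse of $L$.

\begin{proposition}\label{global}
Given a compact set $K_1$, a cutoff $\chi_1\in C_c^\infty(M)$ and $k\ge1$, there are $C$ and $\ell$ such that
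\[
\|\chi_1\mathcal Gf\|_{H^k}\le C\e^{-\ell}\|f\|_{H^k}
\]
for all small $\e$ and all $f\in H^k$ supported in $K_1$.
\end{proposition}

\begin{proof}
By density we may take $f$ smooth, after slightly enlarging $K_1$. Choose $\tau_1$ above the values of $\tau$ on $K_1\cup\operatorname{supp}\chi_1$. Only the compact set $K_2=\mathcal J^+(K_1)\cap\{\tau\le\tau_1+1\}$ is involved. Cover it by finitely many sets $U'$ from Lemma \ref{local}, and measure distances with an auxiliary Riemannian metric.

We claim that for some $\theta>0$, independent of $\e$ and of $\tau_0\le\tau_1$, every $f$ supported in $K_2\cap\{\tau\ge\tau_0\}$ satisfies
\begin{equation}\label{slab}
\|\mathcal Gf\|_{H^k(\{\tau<\tau_0+\theta\})}\le C\e^{-2k}\|f\|_{H^k} .
\end{equation}
By causality we may cut $f$ off to $\{\tau<\tau_0+2\theta\}$. A partition of unity splits it into a bounded number of pieces whose supports have diameter at most $\theta$. Causal curves in $K_2$ have length at most $C$ times their increment of $\tau$. Hence, for each piece, the part of its causal future below $\tau_0+2\theta$ has diameter at most $C\theta$. For small $\theta$ this part lies in one of the sets $U'$. By uniqueness, the global and the local retarded solutions agree below $\tau_0+\theta$, and Lemma \ref{local} gives \eqref{slab}.

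Now let $\chi(\tau)$ equal $1$ below $\tau_0+\theta/2$ and $0$ above $\tau_0+3\theta/4$. Then
\[
\mathcal Gf=\chi\,\mathcal Gf+\mathcal Gf',\qquad f'=(1-\chi)f-i\e(\slashed\partial\chi)\mathcal Gf .
\]
The source $f'$ is supported in $K_2\cap\{\tau\ge\tau_0+\theta/2\}$, and $\|f'\|_{H^k}\le C\e^{-2k}\|f\|_{H^k}$. Repeating this step, we pass $\tau_1$ after a number of steps that does not depend on $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We look for $\psi^\e=e^{-iS^\e/\e}(a+\phi)$. Multiplication by the phase preserves the class $O(\e^\infty)$, so the data are $\phi|_\Sigma=O(\e^\infty)$. Write
\[
\mathcal P(a+\phi)=\mathcal P(a)+L\phi-\mathcal N(\phi).
\]
Here $\mathcal N$ is a pointwise function of $\phi$ that vanishes to second order at $0$ and is smooth uniformly in $\e$.

Fix $k\ge4$. The equation determines the $\tau$-derivatives of $\phi$ on $\Sigma$ recursively. Each step divides once by $\e$, so by Lemma \ref{wkb} all these derivatives are $O(\e^\infty)$. A Taylor polynomial in $\tau$ therefore gives $\tilde\phi=O(\e^\infty)$ with the prescribed data, such that $\mathcal P(a+\tilde\phi)$ vanishes to order $k$ on $\Sigma$. Take cutoffs $\chi,\chi_1\in C_c^\infty(M)$ with $\chi=1$ near $K$ and $\chi_1=1$ on $\operatorname{supp}\chi$. Then
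\[
f_0=-\chi\,\mathbf 1_{\{\tau\ge0\}}\mathcal P(a+\tilde\phi)
\]
belongs to $H^k$, and its norm is $O(\e^\infty)$.

Among $f\in H^k$ supported in $\operatorname{supp}\chi\cap\{\tau\ge0\}$, we solve
\[
f=f_0+\chi\big[\mathcal N(\tilde\phi+\chi_1\mathcal Gf)-\mathcal N(\tilde\phi)\big].
\]
The space $H^k$ is an algebra in four dimensions. Fix any $j>2\ell$. By Proposition \ref{global}, on the ball $\|f\|_{H^k}\le\e^j$ the right side has Lipschitz constant at most
\[
C\e^{-\ell}\big(\|\chi_1\tilde\phi\|_{H^k}+\e^{j-\ell}\big),
\]
which tends to zero. For small $\e$ it is thus a contraction of the ball into itself, and its fixed point has $\|f\|_{H^k}\le2\|f_0\|_{H^k}$.

The field $\phi=\tilde\phi+\mathcal Gf$ is $C^1$, takes the prescribed data, and solves $\mathcal P(a+\phi)=0$ on $K$. Its $C^{k-3}$ norm on $K$ is $O(\e^\infty)$. By uniqueness it does not depend on $k$, and it is smooth. This proves $\psi^\e=\psi^\e_{\rm app}+O(\e^\infty)$.

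The limits \eqref{conv} now follow from
\[
a=a_0+O(\e),\qquad (a_0,\gamma^\mu a_0)=nu^\mu,\qquad \pi_\mu\psi^\e=e^{-iS^\e/\e}\big(hu_\mu a_0+O(\e)\big),
\]
with $ns^\mu=(a_0,\gamma^\mu\gamma^5a_0)$. The vector $s$ is orthogonal to $u$ and of unit length, since its components in the frame $e_j$ at $\e=0$ are, up to sign, the expectation values of the Pauli matrices.

For the precession law, put $\hat a=a_0/\sqrt n$ and let $F^\perp$ be the projection of $F$ orthogonal to $u$. From \eqref{euler} we have $(du)^\perp=-qF^\perp/h$. So \eqref{transport} gives
\[
\Pi_+\nabla_u\hat a=\mathcal B\hat a,\qquad \mathcal B=\frac q{4h}\gamma^{\mu\nu}F^\perp_{\mu\nu}.
\]
For $X\perp u$, the matrix $\slashed X\gamma^5$ preserves $\mathcal S_+$. Using $[\gamma^\alpha,\gamma^{\mu\nu}]=2g^{\alpha\mu}\gamma^\nu-2g^{\alpha\nu}\gamma^\mu$, we find
\[
X\cdot\nabla_us=(\hat a,[\slashed X,\mathcal B]\gamma^5\hat a)=\frac qhX^\mu F_{\mu\nu}s^\nu ,
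\]
which is \eqref{bmt}.
\end{proof}

\section{Energy Balance}\label{balance}

We can now return to the energy balance of \cite{MGC}. It takes a real form if the squared equation is contracted with the adjoint spinor instead of being read component by component. Contractions of this kind are classical \cite{Tak,Fab}. What Theorem \ref{main} adds is the size of each term. Where $\sigma>0$, define
\[
w_\mu=\frac{(\psi,\pi_\mu\psi)}{\sigma},\qquad m^{\mu\nu}=\frac{(\psi,i\gamma^{\mu\nu}\psi)}{\sigma},\qquad \Theta=\frac{\psi\bar\psi}{\sigma}.
\]
These are the momentum, the magnetic moment and the projector onto $\psi$. The sign of the scalar curvature $\mathsf R$ is fixed by the Lichnerowicz formula $\slashed\nabla^2=\Box+\mathsf R/4$.

\begin{proposition}
Wherever $\sigma>0$, every smooth solution of \eqref{dirac} satisfies $\nabla_\mu J^\mu=0$ and the real equation
\begin{equation}\label{bal}
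w_\mu w^\mu=W_\sigma^2+U^F+U^Q+U^S+U^5 ,
\end{equation}
where
\begin{align*}
U^F&=\frac{\e q}2F_{\mu\nu}m^{\mu\nu}, & U^Q&=\e^2\frac{\Box\sqrt\sigma}{\sqrt\sigma},\\
U^S&=\e^2\Big(\frac{\mathsf R}4-\frac12\operatorname{tr}\nabla_\mu\Theta\nabla^\mu\Theta\Big), & U^5&=W_\omega^2-\frac\e\sigma J_5^\mu\partial_\mu W_\omega .
\end{align*}
For the solutions of Theorem \ref{main}, $w=hu+O(\e)$ and $U^F=O(\e)$, while $U^Q$, $U^S$ and $U^5$ are $O(\e^2)$. In particular,
\[
w_\mu w^\mu=h(\sigma)^2+U^F+O(\e^2).
\]
\end{proposition}

\begin{proof}
The continuity equation follows as in \eqref{cont}. Applying $\gamma^\mu\pi_\mu$ to \eqref{dirac} gives
\[
\Big(\pi_\mu\pi^\mu-\frac{i\e q}2\gamma^{\mu\nu}F_{\mu\nu}-\frac{\e^2\mathsf R}4\Big)\psi
=(W_\sigma^2+W_\omega^2)\psi+i\e\big(\slashed\partial W_\sigma+\slashed\partial W_\omega\,\Gamma\big)\psi .
\]
We pair this with $\psi$, using $(\psi,i\gamma^\mu\psi)=0$, $(\psi,i\gamma^\mu\Gamma\psi)=-J_5^\mu$ and
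\[
(\psi,\pi_\mu\pi^\mu\psi)=(\pi_\mu\psi,\pi^\mu\psi)-\tfrac{\e^2}2\Box\sigma .
\]
Decompose
\[
\pi_\mu\psi=\big(w_\mu+\tfrac{i\e}2\partial_\mu\ln\sigma\big)\psi+i\e\sqrt\sigma\,\chi_\mu,\qquad \bar\psi\chi_\mu=0 .
\]
Then $\sqrt\sigma\,\nabla_\mu\Theta=\chi_\mu\bar\psi+\psi\bar\chi_\mu$, so $\operatorname{tr}\nabla_\mu\Theta\nabla^\mu\Theta=2(\chi_\mu,\chi^\mu)$. It follows that
\[
\sigma^{-1}(\psi,\pi_\mu\pi^\mu\psi)=w_\mu w^\mu-U^Q+\tfrac{\e^2}2\operatorname{tr}\nabla_\mu\Theta\nabla^\mu\Theta ,
\]
which proves \eqref{bal}. For the solutions of Theorem \ref{main} the phase cancels in $\sigma$, $m^{\mu\nu}$ and $\Theta$, so these are bounded with all derivatives. Moreover $W_\omega=O(\e)$ and $W_\sigma=h(\sigma)+O(\e^2)$, because $\omega=O(\e)$ and $W$ is even in $\omega$.
\end{proof}

The coupling $U^F$ of the spin to the electromagnetic field is the only correction of first order. The quantum potential $U^Q$, the geometric term $U^S$ and the chiral term $U^5$ are of second order. By \eqref{conv} and \eqref{eos}, the energy density and pressure read off from $T_{\mu\nu}$ converge to quantities that obey the first law $d\rho=(\rho+p)\,dn/n$.

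\section{Conclusions}\label{concl}

The hydrodynamic representation of a self-interacting Dirac field describes the actual dynamics. Under \eqref{cond}, exact solutions on a globally hyperbolic background follow a given Euler flow and its precessing spin for as long as that flow is smooth. Their Madelung variables have an expansion to all orders in $\hbar$. If one of the inequalities in \eqref{cond} is strictly reversed, a perturbation smaller than every power of $\hbar$ destroys even the fluid at rest.

The result has definite limits. The metric and the electromagnetic field are prescribed. The flow is potential and has no vacuum, and the data are prepared to all orders. The cases of equality in \eqref{cond} are not treated. They include the linear equation, whose pressureless limit is classical \cite{RK,OK}, and massless interactions with exact chiral symmetry, for which $\lambda=2h$.

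\appendix
\section{Unstable solutions in flat space-time}\label{app}

We prove Theorem \ref{sharp}. First set $\e=1$ and write $\psi=e^{-iht}(a_0+\phi)$. In the constant frame of Section \ref{comov}, the linearized equation is \eqref{sys} with $R_\pm=0$. For fields depending only on $t$ and $x=x^1$, the full equation is a real system
\[
\partial_t\Phi=\mathcal A\Phi+\mathcal N_1(\Phi),\qquad \Phi\in\mathbb R^8 .
\]
The operator $\mathcal A$ is the sum of a skew first-order operator and a constant matrix, and $\mathcal N_1$ vanishes to second order at $0$.

\emph{A growing mode.} If $\lambda>2h$, take $z=0$ and $y=(y^1(t),0)^T$. Then
\[
\partial_t^2\,\mathrm{Re}\,y^1=2h(\lambda-2h)\,\mathrm{Re}\,y^1 ,
\]
which has a growing solution. In the other two cases take $z=(z_r+iz_i,0)^T$ and $y=(0,y_r+iy_i)^T$. The system becomes
\begin{align*}
\partial_tz_i&=\partial_xy_r-\kappa z_r, & \partial_tz_r&=-\partial_xy_i,\\
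\partial_ty_i&=2hy_r-\partial_xz_r, & \partial_ty_r&=\partial_xz_i-2hy_i .
\end{align*}
Modes $e^{-i\Omega t+ikx}$ exist when $(\Omega^2-k^2)^2-4h^2\Omega^2+4h^2c_s^2k^2=0$, that is, when
\[
\Omega^2=k^2+2h^2\pm2h\sqrt{h^2+(1-c_s^2)k^2}.
\]
If $c_s^2>1$, these values are not real for large $k$. If $c_s^2<0$, one of them is negative for small $k\ne0$. In every case $\mathcal A$ has a growing mode on some circle $\mathbb R/(2\pi/k_0)\mathbb Z$.

\emph{An exact growing solution.} We follow the method of \cite{Gre2}. Let $\mathcal A_k$ be the matrix by which $\mathcal A$ acts on the Fourier mode $k\in k_0\mathbb Z$. On every Sobolev space $H^\ell$ of the circle we have $\|e^{t\mathcal A}\|\le e^{C_0t}$ for $t\ge0$, with the same $C_0$. So the supremum $\Lambda_*$ of the real parts of the eigenvalues of the $\mathcal A_k$ lies in $(0,C_0]$. Choose $k$ and an eigenpair $(\mu,U)$ of $\mathcal A_k$ with $\Lambda=\mathrm{Re}\,\mu>\Lambda_*/2$. Take $U$ real if $k=0$ and $\mu$ is real. Fix an integer $l_0\geq1$ with $(l_0+1)\Lambda>C_0$, and set
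\[
\Phi_{\rm app}=\sum_{1\le l+l'\le l_0}e^{(l\mu+l'\bar\mu)t+i(l-l')kx}\,U_{ll'},\qquad U_{10}=U,\quad U_{l'l}=\overline{U_{ll'}} ,
\]
where bars now denote complex conjugation. For $l+l'\ge2$ the matrix $l\mu+l'\bar\mu-\mathcal A_{(l-l')k}$ is invertible, because $2\Lambda>\Lambda_*$. The Taylor expansion of $\mathcal N_1$ therefore determines the $U_{ll'}$ recursively, in such a way that
\[
\mathcal R=\partial_t\Phi_{\rm app}-\mathcal A\Phi_{\rm app}-\mathcal N_1(\Phi_{\rm app})
\]
is bounded by $Ce^{(l_0+1)\Lambda t}$ in each $H^\ell$ as $t\to-\infty$. The correction $\Phi'$ must solve
\[
\Phi'(t)=\int_{-\infty}^te^{(t-t')\mathcal A}\big[\mathcal N_1(\Phi_{\rm app}+\Phi')-\mathcal N_1(\Phi_{\rm app})-\mathcal R\big](t')\,dt' .
\]
For $\ell\ge2$ and $t_1$ sufficiently negative, this is a contraction on a ball for the norm $\sup_{t\le t_1}e^{-(l_0+1)\Lambda t}\|\Phi'\|_{H^\ell}$. Indeed, the integral converges by the choice of $l_0$, and the bracket has Lipschitz constant at most $Ce^{\Lambda t'}$. By uniqueness and persistence of regularity, we obtain one smooth solution $\Phi=\Phi_{\rm app}+\Phi'$ on a half-line $t\le t_1$. In every $H^\ell$ it satisfies
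\[
\big\|\Phi-2\,\mathrm{Re}(e^{\mu t+ikx}U)\big\|_{H^\ell}\le C_\ell\,e^{2\Lambda t}.
\]

\emph{Rescaling.} To first order in $\Phi$ we have $\sigma-n=2n\,\mathrm{Re}\,z^1$ and $\omega=-2n\,\mathrm{Re}\,y^1$. The two corresponding components of $U$ cannot both vanish. If they did, $U$ would be an eigenvector of the system with $\kappa=\lambda=0$, which is skew and has no growing mode. Hence there is a point $(t_*,x_*)$, with $t_*\le t_1$, at which $|\sigma-n|+|\omega|=c>0$. The field
\[
\psi^\e(t,x)=e^{-iht/\e}\Big[a_0+\phi\Big(t_*+\frac{t-t_0}\e,\frac x\e\Big)\Big]
\]
solves \eqref{dirac} for $t\le t_0$. At $t=0$ it differs from $a_0$ by at most $C_\ell\,\e^{-\ell}e^{-\Lambda t_0/\e}$ in $C^\ell$. At the point $(t_0,\e x_*)$ it has $|\sigma-n|+|\omega|=c$. This proves Theorem \ref{sharp}. \qed

\end{document}
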